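# Super-3.7 Scaling Exponent of Polar Codes over Every Non-Erasure Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gap to capacity of a polar code of length $N$ decays like $N^{-1/\mu}$, where $\mu$ is the scaling exponent. Over binary erasure channels $\mu\le3.639$. Over general binary memoryless symmetric (BMS) channels, the best lower bound has been $\mu\ge3.579$, due to Hassani, Alishahi, and Urbanke, who conjectured that no channel polarizes faster than the erasure channel. We prove this in a strict form: every BMS channel that is not an erasure channel has $\mu\ge3.7$. So erasure channels are the only fastest channels, the exponent is discontinuous at each of them, and no exponent lies strictly between $3.639$ and $3.7$. The bound applies to the actual block error probability of successive cancellation, for every information set and every target error probability below $1$.

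## I. Introduction

Polar codes achieve the capacity of every binary memoryless symmetric (BMS) channel under successive cancellation (SC) decoding [Ari09]. Their main weakness is that they need long blocks. When the error probability is fixed, the gap between capacity and rate decays like $N^{-1/\mu}$. The number $\mu$ is the *scaling exponent*, and the best codes have $\mu=2$.

Here is what is known for Arıkan's $2\times2$ kernel. Over binary erasure channels (BECs), numerical computation gives $\mu\approx3.627$ [KMTU10, HAU14], and $\mu\le3.639$ is proved in [MHU16]. Over BMS channels, the upper bound went from $6$ [HAU14] to $5.702$ [GB14] to $4.714$ [MHU16], and Wang, Lin, Vardy, and Gabrys brought it to $4.63$ [WLVG22]. The lower bound went from $3.553$ [GHU12] to $3.579$ [HAU14].

These bounds leave two basic questions open. The first is whether the BEC is the best channel. Hassani, Alishahi, and Urbanke asked which channels polarize fastest [HAU14, Question 2], and conjectured that their lower bound can be raised to the BEC value $3.627$. The second is whether the channel matters at all. Simulations suggest that binary symmetric channels (BSCs) and Gaussian channels are slower than BECs [HAU14]. But no channel was proved to be slower, so the upper bounds could conceivably have continued down to $3.627$.

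This paper answers both questions. We prove that
$$\mu\ge3.7\quad\text{over every BMS channel that is not an erasure channel.}$$
This covers every nontrivial BSC and binary-input Gaussian channel. It also covers a BEC whose unerased bits are flipped with probability $10^{-100}$. Over erasure channels we raise the lower bound from $3.579$ to $3.6$.

The key idea is that erasure channels are repelling. We measure the distance from a channel to the erasure channels by a quantity called *softness*. When softness is small, it tends to grow along the descendants that remain unpolarized. When it is large, the two children are less separated than those of a BEC, and polarization slows down. A score that multiplies a function of the entropy by a small power of the softness benefits in both situations.

Several ingredients come from earlier work. Lower bounds by test functions are from [GHU12, HAU14]. The moment expansion of entropy and the Fourier description of parallel combination are standard [RU08, KYMP14]. The observation that a parallel combination moves a channel away from the BSCs is from [WLVG22], and Section V gives a version of it that passes to all descendants. In [DGGLW22], a different family of channels is shown to stay away from erasure-like behavior, which there lowers the exponent.

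The paper is organized as follows. Section II fixes notation. Section III reviews the old method. Section IV proves the softness inequalities. Section V introduces tame channels. Section VI analyzes the new score. Section VII proves the main theorem. Appendix A checks two inequalities in one variable, and Appendix B passes from polarization to block error probability.

## II. Preliminary

### A. Channels and their moments

Every BMS channel $W$ is equivalent to a mixture of BSCs: a crossover probability $p\in[0,1/2]$ is drawn and revealed, and $\mathrm{BSC}(p)$ is applied [RU08, Chapter 4]. We describe a BSC by any of the coordinates $u,r,y$ given by
$$u=(1-2p)^2=\tanh^2y,\qquad r=\frac u{1-u}=\sinh^2y .$$
A channel is thus a distribution of $u\in[0,1]$. It is an *erasure channel* if $u\in\{0,1\}$ almost surely. Its Bhattacharyya parameter is $Z=\mathbb E\sqrt{1-u}$. Put
$$m_k=\mathbb E u^k,\qquad m=m_1,\qquad D=1-m,\qquad d_k=m_{k-1}-m_k\ge0,$$
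where $m_0=1$. The capacity $I$ and the entropy $H=1-I$ have the expansions
$$I=\sum_{k\ge1}\gamma_km_k,\qquad H=\sum_{k\ge1}\Gamma_kd_k, \tag{1}$$
where
$$\gamma_k=\frac1{2k(2k-1)\ln2},\qquad \Gamma_k=\sum_{j\ge k}\gamma_j=\frac1{\ln2}\int_0^1\frac{\theta^{2k-2}}{1+\theta}\,d\theta,\qquad\Gamma_1=1 .$$
We also write
$$x=HI\in[0,1/4],\qquad \ell=H-D=m-I=\sum_{k\ge2}\Gamma_kd_k\ge0 .$$
By (1), $m\le(2\ln2)I<1.39\,I$. Moreover $H\le Z$ [Ari09], and $Z\le\sqrt D\le\sqrt H$.

### B. Channel synthesis

The *serial combination* of the BSCs $u$ and $u'$ is the BSC $uu'$. The *parallel combination* of the BSCs $y$ and $y'$ is the mixture of the two BSCs $|y\pm y'|$ with weights
$$\frac{\cosh(y\pm y')}{2\cosh y\cosh y'} . \tag{2}$$
Both operations extend bilinearly to mixtures. We denote parallel combination by $V\circledast W$. The serial and parallel combinations of $W$ with itself are $W^-$ and $W^+$.

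Clearly $m_k(W^-)=m_k^2$, and the chain rule gives $H(W^-)+H(W^+)=2H$. Hence
$$I(W^-)=I^2+B,\qquad H(W^+)=H^2+B,\qquad B:=\sum_{k\ge1}\gamma_k(m_k-I)^2 . \tag{3}$$
We call $B$ the *slack*. It is the variance of a $[0,1]$-valued variable with mean $I$, so $0\le B\le x$. The children have entropies $H\pm(x-B)$. Erasure channels have zero slack.

### C. Scaling exponent

Let $W_0=W$, and let $W_{n+1}$ be $W_n^-$ or $W_n^+$ according to a fair coin. Put $N=2^n$. Let $\mathrm{gap}_N(W,P_e)$ be $I(W)$ minus the largest rate of a length-$N$ polar code whose SC block error probability is at most $P_e$. Any information set is allowed.

We write $\mu\ge\mu_0$ if $\mathrm{gap}_N=\Omega(N^{-1/\mu_0})$, and $\mu\le\mu_0$ if $\mathrm{gap}_N=O(N^{-1/\mu_0})$. Neither statement assumes that a limiting exponent exists.

**Theorem 1** ([MHU16, Theorems 1 and 2]). *For every BEC $V$ and every $P_e\in(0,1)$, $\mathrm{gap}_N(V,P_e)=O(N^{-1/3.639})$.*

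We use Theorem 1 only for comparison with our lower bound.

## III. Old Method and $\mu\ge3.6$

### A. Scores that depend on entropy alone

Suppose that a concave function $f\ge0$ on $[0,1]$ vanishes at both ends and satisfies
$$f(z^2)+f(2z-z^2)\ge2\lambda f(z).$$
Slack moves the two children toward each other, which can only increase the sum of their scores. So $\mathbb Ef(H(W_n))\ge\lambda^nf(H(W))$ for every $W$. This is how [HAU14] obtains $3.579$, using a polynomial $f$. A two-term function does slightly better.

**Proposition 2.** *Let $\Psi_0(W)=x^{3/4}-3x/8$ and $\lambda_0=0.82487>2^{-1/3.6}$. Every erasure channel satisfies $\Psi_0(W^-)+\Psi_0(W^+)\ge2\lambda_0\Psi_0(W)$.*

*Proof.* Write $x=st$ with $s+t=1$ and $s\le t$. The children have $x$-values $xs(1+s)$ and $xt(1+t)$, whose sum is $2x(1-x)$. Define
$$S(x)=\tfrac12\bigl(s(1+s)\bigr)^{3/4}+\tfrac12\bigl(t(1+t)\bigr)^{3/4}.$$
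After division by $2x^{3/4}$, the claim reads
$$M_0(x):=S(x)-\lambda_0-\tfrac38x^{1/4}(1-\lambda_0-x)\ge0. \tag{4}$$
Appendix A proves this. ∎

### B. Road map to a better bound

A score that sees only the entropy cannot distinguish a BEC from a small perturbation of it. Its one-step ratio therefore cannot certify an exponent above that of the BEC. We need a second parameter that vanishes exactly on erasure channels. We also need multiplicative lower bounds for its values at the two children, with losses controlled by the slack. The next section supplies both.

## IV. Softness of a Channel

For $c\ge1$ define
$$e_c(u)=\frac c{c+r}=\frac{c(1-u)}{c-(c-1)u},\qquad D_c=\mathbb E\,e_c(u),\qquad \delta_c=\mathbb E\,[u\,e_c(u)].$$
Expanding in powers of $u$ gives
$$\delta_c=\sum_{k\ge2}(1-1/c)^{k-2}d_k,\qquad D_c=\sum_{k\ge1}(1-1/c)^{k-1}d_k=D+(1-1/c)\delta_c . \tag{5}$$
We have $0\le\delta_c\le m$, and $\delta_c=0$ exactly for erasure channels. We call $\delta_5$ the *softness*.

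### A. Serial combination

**Lemma 3.** *Every BMS channel satisfies $\delta_5(W^-)\ge g^-\delta_5(W)$, where $g^-=2m-\delta_9$.*

*Proof.* Let $f_1=e_5(u)$, $f_2=e_5(u')$, and $f_3=e_5(uu')$. From $1-e_5(u)=u/(5-4u)$ we get $(1-f_3)(5-4f_1f_2)=5(1-f_1)(1-f_2)$. Equivalently,
$$f_3=f_1+f_2-f_1f_2(9-4f_3)/5. \tag{6}$$
We have $e_5(u^2)\ge e_9(u)$, because $5(1+u)(9-8u)\ge9(5-4u^2)$. Since $e_5$ is decreasing and concave,
$$f_3\ge e_5\Bigl(\frac{u^2+u'^2}2\Bigr)\ge\frac{e_9(u)+e_9(u')}2 .$$
Insert this on the right side of (6), and use the identity $e_5(u)(9-4e_9(u))=5e_9(u)$. The result is
$$f_3\ge f_1\bigl(1-e_9(u')/2\bigr)+f_2\bigl(1-e_9(u)/2\bigr).$$
Multiply by $uu'$ and average over independent $u,u'$. ∎

### B. Parallel combination

**Lemma 4.** *Let $\sigma=r+r'$ and $q=rr'$. The parallel combination of the BSCs $r$ and $r'$ has*
$$D_c=\frac{c(c+\sigma)}{(c+\sigma)^2+4(c-1)q}.$$
*In particular, it has $D=1/(1+r+r')$.*

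*Proof.* Let $C_\pm=\cosh(y\pm y')$. Then $C_+C_-=1+\sigma$ and $(C_+-C_-)^2=4q$. By (2),
$$D_c=\frac c{C_++C_-}\sum_\pm\frac{C_\pm}{c-1+C_\pm^2}=\frac{c(c-1+C_+C_-)}{(c-1+C_+C_-)^2+(c-1)(C_+-C_-)^2}.\qquad∎$$

**Lemma 5.** *Let $f(w)=(1-w)(2-w)/(2+3w)$. Every BMS channel with $D>0$ satisfies*
$$\delta_5(W^+)\ge2D\,f\Bigl(\frac{\delta_5}{5D}\Bigr)\,\delta_5(W).$$

*Proof.* Let $\phi(r)=r/((1+r)(5+r))$, which is $\delta_5/5$ for the BSC $r$. By (5) and Lemma 4, the same quantity for the parallel combination of $r$ and $r'$ is
$$\phi(r,r')=\frac{R}{(1+\sigma)Q},\qquad R=\sigma(5+\sigma)-4q,\quad Q=(5+\sigma)^2+16q .$$
For $0<r,r'<\infty$, the identity $(5+\sigma)R-\sigma Q=-20q(1+\sigma)$ gives
$$\frac{\phi(r,r')}{\phi(r)\phi(r')}-\frac5r-\frac5{r'}=\frac{R(26+6\sigma+q)-100(1+\sigma)^2}{(1+\sigma)Q}.$$
We claim that this is at least $-16/(4+\sigma)$, that is,
$$(4+\sigma)\bigl[R(26+6\sigma+q)-100(1+\sigma)^2\bigr]+16(1+\sigma)Q\ge0 .$$
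For fixed $\sigma$ the left side is concave in $q\in[0,\sigma^2/4]$, so we check the two ends. At $q=0$ it equals
$$2\sigma\bigl[3\sigma(\sigma-2)^2+(10\sigma^2-47\sigma+90)\bigr].$$
At $\sigma=2r$, $q=r^2$ it equals
$$20r\bigl[r(r-1)^2+(8r^2-23r+18)\bigr].$$
Both quadratics have negative discriminant, so the claim holds.

Since $16/(4+\sigma)\le4/(2+r)+4/(2+r')$, we obtain
$$\phi(r,r')\ge\phi(r)\chi(r')+\phi(r')\chi(r),\qquad \chi(r)=\phi(r)\Bigl(\frac5r-\frac4{2+r}\Bigr).$$
This extends by continuity to the values $0$ and $\infty$. Averaging gives $\delta_5(W^+)\ge2\delta_5\,\mathbb E\chi(r)$.

With $w=r/(5+r)$ we have $\chi(r)=(1-u)f(w)$ and $\phi(r)=(1-u)w$. The function $f$ is convex on $[0,1]$, being a linear function plus a positive multiple of $1/(2+3w)$. Jensen's inequality with weight $(1-u)/D$ finishes the proof. ∎

Near the erasure channels, the multipliers in Lemmas 3 and 5 tend to $2I$ and $2H$. These are the derivatives of the two BEC maps.

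### C. Softness forces slack

Define
$$b=\max\Bigl\{\frac{\ell}{0.625},\ \frac{\delta_5}{2.6},\ \frac{\delta_9}{3.05}\Bigr\}. \tag{7}$$

**Lemma 6.** *Every BMS channel satisfies $b^2\le B$.*

*Proof.* If $\sum c_k=0$, then Cauchy–Schwarz gives
$$\Bigl(\sum c_km_k\Bigr)^2=\Bigl(\sum c_k(m_k-I)\Bigr)^2\le B\sum c_k^2/\gamma_k .$$
For $\ell=m_1-\sum\gamma_km_k$, the last sum is $2\ln2-1<0.625^2$. For $\delta_c=m_1-c^{-1}\sum_{k\ge2}(1-1/c)^{k-2}m_k$, it is
$$\ln2\,\Bigl(2+\frac{12-6z+2z^2}{c^2(1-z)^3}\Bigr),\qquad z=(1-1/c)^2 .$$
This is less than $6.73<2.6^2$ for $c=5$, and less than $9.27<3.05^2$ for $c=9$. ∎

## V. Tame Channels

A very reliable BSC has $D\ll H$, so its multiplier in Lemma 5 is far below $2H$. This section shows that one parallel combination removes this problem for all later generations.

Call $W$ *tame* if $D_c\le\sqrt c\,D$ for all $c\ge1$. Erasure channels are tame.

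### A. Tameness is inherited

**Lemma 7.** *For every BMS channel $W$, the channel $W^+$ is tame. If $W$ is tame, so is $W^-$.*

*Proof.* Let $V$ be the BSC with $r=c-1$. Then $Z(V)=1/\sqrt c$, and Lemma 4 gives $D(W\circledast V)=D_c(W)/c$. By linearity, $W$ is tame if and only if
$$D(W\circledast V)\le D(W)Z(V)\quad\text{for all BMS channels }V. \tag{8}$$
Put $\widehat W(\xi)=\mathbb E[\cos(\xi y)/\cosh y]$, where $y=\infty$ contributes $0$. By (2), $\widehat{W\circledast V}=\widehat W\,\widehat V$. Also $|\widehat V|\le Z(V)$. Let $\nu$ be the measure on $\mathbb R$ with density $\frac12\operatorname{sech}(\pi\xi/2)$. Then $\int\cos(\xi y)\,d\nu=\operatorname{sech}y$, so $D(W)=\int\widehat W\,d\nu$. Therefore
$$D(W^+\circledast V)=\int\widehat W^2\,\widehat V\,d\nu\le Z(V)\int\widehat W^2\,d\nu=Z(V)D(W^+).$$
This proves the first claim.

For the second claim, $d_k(W^-)=(m_{k-1}+m_k)d_k\le(1+m)d_k$, with equality at $k=1$. By (5), $D_c(W^-)\le(1+m)\sqrt c\,D=\sqrt c\,D(W^-)$. ∎

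### B. Inequalities for tame channels

**Lemma 8.** *Every tame channel satisfies:*

1. $D\ge H\ln2$;
2. $H(W^+)\le1.45H^{3/2}$ and $I(W^-)\le1.45I^{3/2}$;
3. $\delta_5\le1.55D$ and $b\le\frac58\min(H,I)$.

*Proof.* By (1), (5), and the integral formula for $\Gamma_k$,
$$H\ln2=\int_0^1\frac{D_{1/(1-\theta^2)}}{1+\theta}\,d\theta\le D\int_0^1\frac{d\theta}{(1+\theta)\sqrt{1-\theta^2}}=D .$$
This is item 1.

Apply item 1 to the tame channel $W^+$, and then use (8). We get $H(W^+)\ln2\le DZ\le H^{3/2}$. Also $I(W^-)=\sum\gamma_km_k^2\le mI\le1.39I^2$. This proves item 2.

By (5), tameness says $\delta_c\le cD/(1+\sqrt c)$ for $c>1$. So $\delta_5\le1.55D$ and $\delta_9\le2.25D$. The sequence $(2k-1)(8/9)^{k-2}$ peaks at $k=9$, where it is below $8$. Thus
$$\Gamma_k\ge\frac1{(4k-2)\ln2}\ge0.09\,(8/9)^{k-2},$$
and so $\ell\ge0.09\,\delta_9$. Then $\delta_9\le2.25(H-0.09\,\delta_9)$, which gives $\delta_9\le1.88H$. Altogether,
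$$\ell\le0.31H,\quad\delta_5\le1.55H,\quad\delta_9\le1.88H;\qquad \ell\le0.39I,\quad\delta_5,\delta_9\le m\le1.39I .$$
Substitute these into (7) to finish item 3. ∎

**Lemma 9.** *Let $W$ be tame and not an erasure channel. Put $g^+=2D\exp(-3\delta_5/(5D))$, and recall that $g^-=2m-\delta_9$. Then*
$$\delta_5(W^\pm)\ge g^\pm\delta_5(W),\qquad H/2\le g^+\le2,\qquad I/2\le g^-\le2 .$$
*Moreover,*
$$H\ln\frac{2H}{g^+}\le1.56\,b+\ell+\frac{2b^2}H,\qquad I\ln\frac{2I}{g^-}\le1.525\,b-\ell+\frac{2b^2}I. \tag{9}$$
*The two right sides are nonnegative, and their sum is $3.085\,b+2b^2/x$.*

*Proof.* By Lemma 8, $\delta_5/(5D)\le0.31$. The derivative of $\ln f(w)+3w$ is
$$3-\frac1{1-w}-\frac1{2-w}-\frac3{2+3w},$$
which is concave and vanishes at $0$. So the minimum of $\ln f(w)+3w$ on $[0,0.31]$ is at an endpoint. Since $f(0)=1$ and $f(0.31)>0.397>e^{-0.93}$, we have $f(w)\ge e^{-3w}$ on this interval. Lemmas 3 and 5 now give the first claim.

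Next, $g^+\ge2(\ln2)e^{-0.93}H>H/2$ and $g^-\ge m\ge I$. The upper bounds on $g^\pm$ are clear.

Using $D=H-\ell\ge H\ln2$, we get
$$H\ln\frac{2H}{g^+}=H\ln\frac HD+0.6\,\delta_5\Bigl(1+\frac\ell D\Bigr)\le\ell+\frac{\ell^2}{2H\ln2}+1.56\,b\Bigl(1+\frac\ell{H\ln2}\Bigr).$$
The quadratic terms total at most $1.69\,b^2/H$.

Finally, $-\ln(1-z/2)\le z/2+(\ln2-\frac12)z^2$ on $[0,1]$. Taking $z=\delta_9/m\le\delta_9/I$ gives
$$I\ln\frac{2I}{g^-}=-I\ln\Bigl(1+\frac\ell I\Bigr)-I\ln\Bigl(1-\frac z2\Bigr)\le-\ell+\frac{\ell^2}{2I}+\frac{\delta_9}2+\Bigl(\ln2-\frac12\Bigr)\frac{\delta_9^2}I .$$
The quadratic terms total at most $2b^2/I$. ∎

## VI. A Score That Sees Softness

For $0\le X\le1/4$ let
$$K(X)=X^{17/24}\bigl(1-X^{1/4}/3\bigr),\qquad h(X)=X^{1/24}K(X)=X^{3/4}-X/3 .$$
The function $K$ is increasing and concave, so $k(z)=K(z(1-z))$ is concave on $[0,1]$. The elasticity
$$\eta(X)=\frac{XK'(X)}{K(X)}=\frac{17}{24}-\frac{X^{1/4}}{12-4X^{1/4}}$$
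is decreasing and exceeds $0.631$. Our score is
$$\Psi(W)=K(x)\,\delta_5^{1/24}.$$

**Theorem 10.** *Let $\lambda=0.82917>2^{-1/3.7}$. Every tame channel satisfies*
$$\Psi(W^-)+\Psi(W^+)\ge2\lambda\Psi(W).$$

The rest of this section proves Theorem 10. Erasure channels have score $0$, so fix a tame $W$ that is not one. Let $s=\min(H,I)$ and $t=1-s$, so that $x=st$. Pair $g^+$ with $H$ and $g^-$ with $I$. Let $g_1$ be the multiplier paired with $s$, and $g_2$ the one paired with $t$. Define
$$\Theta(\beta)=g_1^{1/24}k(s^2+\beta)+g_2^{1/24}k(t^2+\beta),\qquad0\le\beta\le x .$$
By (3) and Lemma 9, it suffices to prove that $\Theta(B)\ge2\lambda K(x)$.

### A. Reducing to the smallest slack

**Lemma 11.** $\Theta(B)\ge\min\{\Theta(b^2),\,2\lambda K(x)\}$.

*Proof.* We know that $b^2\le B\le x$ and that $\Theta$ is concave. If $s\ge2^{-11}$, then
$$\frac{\Theta(x)}{K(x)}\ge(s/2)^{1/24}+(t/2)^{1/24}\ge2^{-1/2}+0.97>2\lambda,$$
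and concavity gives the claim.

Now let $s<2^{-11}$. We show that $\Theta$ increases on $[0,B]$. Put $z=s^2+\beta$, so that $k(t^2+\beta)=k(2s-z)$. By Lemma 8, $z\le1.45s^{3/2}\le s$. On $(0,2^{-10}]$, differentiation gives $0.65\,\zeta^{-7/24}\le k'(\zeta)\le0.71\,\zeta^{-7/24}$. Hence
$$\Bigl(\frac{g_1^{1/24}k'(z)}{g_2^{1/24}k'(2s-z)}\Bigr)^{24}\ge\frac s4\Bigl(\frac{0.65}{0.71}\Bigr)^{24}\Bigl(\frac sz\Bigr)^7\ge\frac{s^{-5/2}}{560}>1 .$$
So $\Theta'(\beta)>0$. ∎

It remains to bound $\Theta(b^2)$. Put
$$X_1=s^2(1-s^2),\qquad X_2=t^2(1-t^2),\qquad P_i=h(X_i).$$
Let $X_1',X_2'$ be the same expressions with $s^2+b^2$ and $t^2+b^2$ in place of $s^2$ and $t^2$. The first term of $x^{1/24}\Theta(b^2)$ equals
$$P_1\Bigl(\frac2{1+s}\cdot\frac{g_1}{2s}\Bigr)^{1/24}\frac{K(X_1')}{K(X_1)},$$
and the second is analogous. The inequality $z\ge1+\ln z$ yields
$$x^{1/24}\Theta(b^2)\ge P_1+P_2+\frac{\mathcal E-\mathcal L}{24}+\mathcal G, \tag{10}$$
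where
$$\mathcal E=P_1\ln\frac2{1+s}+P_2\ln\frac2{1+t},\qquad \mathcal L=P_1\ln\frac{2s}{g_1}+P_2\ln\frac{2t}{g_2},\qquad \mathcal G=\sum_{i=1}^2P_i\ln\frac{K(X_i')}{K(X_i)} .$$
Here $\mathcal E$ is the expansion of softness near erasure channels, $\mathcal L$ is the part of that expansion lost at positive softness, and $\mathcal G$ is the gain from slack.

### B. The expansion

**Lemma 12.** $\mathcal E\ge1.2\,x^{13/8}$.

*Proof.* We have $\ln\frac2{1+s}=t\int_0^1\frac{d\theta}{2-\theta t}$ and $(2-\theta s)(2-\theta t)\le(2-\theta/2)^2$. By Cauchy–Schwarz,
$$\ln\frac2{1+s}\,\ln\frac2{1+t}\ge4x\ln^2\frac43 .$$
Also $X_1X_2=x^3(2+x)$, $X_1\le3x^2$, and $X_2\le1/4$. The AM–GM inequality gives
$$\mathcal E\ge4\ln\frac43\cdot x^{13/8}\Bigl[(2+x)^{3/4}\bigl(1-3^{-3/4}\sqrt x\bigr)\bigl(1-\tfrac1{3\sqrt2}\bigr)\Bigr]^{1/2}.$$
The bracket decreases in $x$, since its logarithmic derivative is at most $3/8-3^{-3/4}<0$. At $x=1/4$ it exceeds $1.096$, and $4\ln(4/3)\sqrt{1.096}>1.2$. ∎

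### C. The loss

Let $\omega_1=P_1/s$ and $\omega_2=P_2/t$.

**Lemma 13.** *We have $\omega_2\le\omega_1\le\sqrt x$. If $t^2\le1/2$, then $\omega_1-\omega_2\le0.28(t-s)\omega_1$.*

*Proof.* Let $\rho(z)=((1-z)(1+z)^3)^{1/4}$. Then
$$\frac{\omega_1}{\sqrt x}=\rho(s)-\frac{(1+s)\sqrt x}3,\qquad\frac{\omega_2}{\sqrt x}=\rho(t)-\frac{(1+t)\sqrt x}3 .$$
Since $\rho(s)^4-\rho(t)^4=(t-s)^3$, we have $\omega_2\le\omega_1$. By AM–GM, $\rho(s)\le1+s/2$. Also $(1+s)\sqrt x/3\ge s/2$, because $4-5s-4s^2-4s^3\ge0$ for $s\le1/2$. So $\omega_1\le\sqrt x$.

If $t^2\le1/2$, then $\rho(s),\rho(t)\ge1$ and $t-s\le\sqrt2-1$. Thus $\omega_1\ge\frac34\sqrt x$, and
$$\frac{\omega_1-\omega_2}{\sqrt x}\le\frac{(t-s)^3}4+\frac{t-s}6\le0.21(t-s).\qquad∎$$

Put $v=b^2/x^2$ and $a=3.085/24$. By Lemma 8, $v\le v_*:=25/(64t^2)$. By (9) and $\omega_2\le\omega_1$,
$$\mathcal L/24\le\omega_1x\,\bigl(a\sqrt v+v/12\bigr). \tag{11}$$

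### D. The gain pays for most of the loss

We have
$$\frac{X_1'}{X_1}=(1+t^2v)\Bigl(1-\frac{vxs}{1+s}\Bigr),\qquad\frac{X_2'}{X_2}=(1+s^2v)\Bigl(1-\frac{vxt}{1+t}\Bigr).$$
Regard these as functions of $v\in[0,v_*]$, and define
$$j(v)=\frac1x\Bigl(s\ln\frac{X_1'}{X_1}+t\ln\frac{X_2'}{X_2}\Bigr),\qquad G(v)=0.631\bigl(j(v)-0.055\,xv\bigr)-\frac v{12}.$$
Both functions are concave and vanish at $0$.

**Lemma 14.** *Let $d=x^{-3/8}/120$. On $[0,v_*]$ we have $G(v)\ge0$ and $G(v)+d\ge a\sqrt v$.*

*Proof.* By $\ln(1+z)\ge z/(1+z/2)$, Jensen's inequality, and $s^3+t^3=1-3x$,
$$\frac{s\ln(1+t^2v)+t\ln(1+s^2v)}{xv}\ge\frac t{1+t^2v/2}+\frac s{1+s^2v/2}\ge\frac1{1+(1-3x)v/2}.$$
The numbers $vxs/(1+s)$ and $vxt/(1+t)$ are at most $\min\{vx/2,\,25/192\}$. In this range $-\ln(1-z)\le z(1+0.56z)$. Moreover,
$$\frac{s^2}{1+s}+\frac{t^2}{1+t}=\frac{1-x}{2+x}\le\frac12-\frac{2x}3 .$$
Combining these estimates,
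$$\frac{j(v)}v\ge\frac1{1+(1-3x)v/2}-\frac12+\frac{2x}3-0.14\,xv .$$
At $v=1/4$, the first term is at least $8/9+8x/27$. At $v=v_*$, it is at least $128/153$, because $1-3x\le t^2$. Also $v_*\le25/16$. We obtain
$$G(\tfrac14)\ge\tfrac14(0.162+0.55x),\qquad G(v_*)\ge v_*(0.129+0.247x). \tag{12}$$
In particular $G\ge0$, by concavity.

Suppose $v\le1/4$. Concavity and weighted AM–GM give
$$G(v)\ge(0.162+0.55x)v\ge0.496\,x^{3/8}v .$$
Hence $G(v)+d\ge2\sqrt{0.496\,v/120}\ge a\sqrt v$.

Suppose $1/4\le v\le v_*$. Then $a\sqrt v\le a(\frac13+\frac34v)\le0.0429+0.0965v$. By concavity, it suffices to check $G(v)-0.0965v+d\ge0.0429$ at the two endpoints. By (12) and $v_*\ge\frac{25}{64}(1+2x)$, at both endpoints
$$G(v)-0.0965v\ge0.0126+0.12x .$$
The minimum of $d+0.12x$ over $x>0$ is $0.44\,(5/192)^{8/11}>0.0309$. This completes the check. ∎

**Lemma 15.** $\mathcal G\ge0.631\,\omega_1x\,\bigl(j(v)-0.055\,xv\bigr)$.

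*Proof.* Since $b^2\le x$, we have $X_1\le X_1'$ and $X_2'-X_1'=2(t-s)(x-b^2)\ge0$.

Suppose $X_2'\le X_2$, and let $\eta_*=\eta(X_1')$. Then $\eta\ge\eta_*$ on $[X_1,X_1']$ and $\eta\le\eta_*$ on $[X_2',X_2]$. Since $\omega_2\le\omega_1$,
$$\mathcal G\ge\eta_*\Bigl(\omega_1s\ln\frac{X_1'}{X_1}+\omega_2t\ln\frac{X_2'}{X_2}\Bigr)\ge\eta_*\omega_1x\,j(v).$$
Lemma 14 implies $j(v)\ge0$, so we may replace $\eta_*$ by $0.631$.

Suppose $X_2'>X_2$. Then $t^2<1/2$, and so $x>0.207$. Both logarithms are nonnegative, so
$$\mathcal G\ge0.631\Bigl(\omega_1x\,j(v)-(\omega_1-\omega_2)\,t\ln\frac{X_2'}{X_2}\Bigr).$$
Here $t\ln(X_2'/X_2)\le vx(1-2t^2)/(1+t)$. Also $(2t-1)(1-2t^2)\le0.06$ for $t\ge1/2$. By Lemma 13, the subtracted term is at most $0.0112\,\omega_1xv\le0.055\,\omega_1x^2v$. ∎

*Proof of Theorem 10.* By (11) and Lemmas 13–15,
$$\mathcal G-\mathcal L/24\ge\omega_1x\bigl(G(v)-a\sqrt v\bigr)\ge-x^{9/8}/120 .$$
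Also $P_1+P_2=2x^{3/4}S(x)-\frac23x(1-x)$. Substituting these and Lemma 12 into (10) gives
$$x^{1/24}\bigl(\Theta(b^2)-2\lambda K(x)\bigr)\ge2x^{3/4}M(x),$$
where
$$M(x)=S(x)-\lambda-\frac{x^{1/4}(1-\lambda-x)}3+\frac{x^{7/8}}{40}-\frac{x^{3/8}}{240}. \tag{13}$$
Appendix A shows that $M\ge0$. Lemma 11 then gives $\Theta(B)\ge2\lambda K(x)$. ∎

## VII. New Proof of $\mu\ge3.7$

**Theorem 16 (Main theorem).** *There is an absolute constant $\varepsilon>0$ with the following property. Let $W$ be a BMS channel that is not an erasure channel. Then*
$$\mathbb P\{\varepsilon\le Z(W_n)\le1-\varepsilon\}=\Omega(N^{-1/3.7}),$$
*and for every $P_e\in(0,1)$,*
$$\mathrm{gap}_N(W,P_e)=\Omega(N^{-1/3.7}).$$
*For an erasure channel with $0<I(W)<1$, both statements hold with $3.6$ in place of $3.7$.*

*Proof.* Write $x_n=x(W_n)$. First suppose that $W$ is tame, so that every $W_n$ is tame by Lemma 7.

Tame channels have $\delta_5\le1.55\min(H,I)\le3.1x$, so $\Psi\le\sqrt x$. Also $\Psi_0\le\sqrt x$. If $W$ is not an erasure channel, then $\Psi(W)>0$ and we iterate Theorem 10. Otherwise we iterate Proposition 2. With $\mu_0=3.7$ and $\mu_0=3.6$, respectively, this gives
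$$\mathbb E\sqrt{x_n}=\Omega(N^{-1/\mu_0}). \tag{14}$$

Next we compare $\mathbb E\sqrt{x_n}$ with $\mathbb Ex_n$. The two children have average $x$-value $x-(x-B)^2\ge3x/4$. Hence $\mathbb Ex_{n+1}\ge\frac34\mathbb Ex_n$. By Lemma 8, with $s=\min(H,I)$,
$$\sqrt{x(W^-)}+\sqrt{x(W^+)}\le\sqrt{2s}+\sqrt{1.45}\,s^{3/4}.$$
This is at most $1.44\sqrt x$ once $x$ is below an absolute constant. So there is an absolute constant $C$ such that
$$\mathbb E\sqrt{x_{n+1}}\le0.72\,\mathbb E\sqrt{x_n}+C\,\mathbb Ex_n .$$
The ratio $R_n=\mathbb E\sqrt{x_n}/\mathbb Ex_n$ therefore satisfies $R_{n+1}\le0.96R_n+4C/3$. For large $n$ it is below an absolute constant $R$. By (14),
$$\mathbb Ex_n=\Omega(N^{-1/\mu_0}). \tag{15}$$

Let $\varepsilon=1/(8R^2)$. The event $x_n<2\varepsilon$ contributes at most $\sqrt{2\varepsilon}\,\mathbb E\sqrt{x_n}\le\frac12\mathbb Ex_n$ to $\mathbb Ex_n$. Hence $\mathbb P\{x_n\ge2\varepsilon\}\ge2\,\mathbb Ex_n$. On this event, $H\le Z\le\sqrt H$ gives $\varepsilon\le Z(W_n)\le1-\varepsilon$. This proves the first statement for tame $W$.

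If $W$ is not tame, then $W^+$ is tame by Lemma 7. By (2), it is not an erasure channel. Since $W_1=W^+$ with probability $1/2$, both (15) and the first statement hold for $W$.

Finally, Proposition 20 in Appendix B gives $\mathrm{gap}_N\ge\mathbb Ex_n-O(N^{-1/2})$. Together with (15), this proves the second statement. ∎

**Corollary 17.** *Let $V$ be a BEC, and let $W$ be a BMS channel that is not an erasure channel. Then for every $P_e\in(0,1)$,*
$$\mathrm{gap}_N(V,P_e)=O(N^{-0.0045})\cdot\mathrm{gap}_N(W,P_e).$$
*The same relation holds between the fractions of synthetic channels with $Z\in[\varepsilon,1-\varepsilon]$.*

*Proof.* Combine Theorems 1 and 16, noting that $1/3.639-1/3.7>0.0045$. For the fractions, Theorem 1 and Proposition 20 give $\mathbb E\,x(V_n)=O(N^{-1/3.639})$. Markov's inequality then applies, because $x=Z(1-Z)$ for erasure channels. ∎

## VIII. Conclusions

Polar codes separate the nontrivial BMS channels into two classes. Erasure channels have $3.6\le\mu\le3.639$, and all other channels have $\mu\ge3.7$. In particular, upper bounds that hold over all BMS channels, such as those of [MHU16, WLVG22], can never reach the erasure value.

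We do not expect $3.7$ to be tight, and we have not shown that the exponent exists as a limit. It is natural to ask whether all non-erasure channels share a single exponent. One route would be to show that unpolarized descendants forget their ancestor.

## Appendix A. Two Inequalities in One Variable

**Lemma 18.** *The function $S$ is concave on $[0,1/4]$.*

*Proof.* Let $F(z)=(z(1+z))^{3/4}$. Since $dx/ds=t-s$,
$$S'(x)=-\frac1{2(t-s)}\int_s^tF''(z)\,dz .$$
As $x$ grows, the interval $[s,t]$ shrinks around $1/2$. If $F''$ is concave, its average over this interval increases, and so $S'$ decreases.

To see that $F''$ is concave, put $w=z+1/2\in(1/2,3/2)$. The binomial series gives
$$F=w^{3/2}-\tfrac3{16}w^{-1/2}-\tfrac3{512}w^{-5/2}-\cdots,$$
and all omitted coefficients are negative. Hence
$$F''''\le w^{-5/2}\Bigl(\frac9{16}-\frac{315}{256w^2}-\frac{10395}{8192w^4}\Bigr)<0 .\qquad∎$$

**Lemma 19.** *The functions $M_0$ in (4) and $M$ in (13) are positive on $[0,1/4]$.*

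*Proof.* Drop the concave terms $S$ and $x^{7/8}/40$, and differentiate the rest twice. This gives $M''\le\kappa$ and $M_0''\le1.12\kappa$, where
$$\kappa(x)=(0.0115+0.105x)\,x^{-7/4}$$
is decreasing. So on an interval $[x,x']$, the function $M$ is at least its smaller endpoint value minus
$$\mathrm{err}=\kappa(x)(x'-x)^2/8 .$$
The same holds for $M_0$ with $1.12\,\mathrm{err}$.

The table lists values at $x=s(1-s)$ in units of $10^{-5}$. The values of $M$ and $M_0$ are rounded down. The last column is an upper bound on err for the interval from that row to the next.

| $s$ | $M$ | $M_0$ | err |
|---|---|---|---|
| 0.001 | 327 | 628 | 103 |
| 0.003 | 191 | 451 | 61 |
| 0.007 | 117 | 336 | 44 |
| 0.014 | 88 | 263 | 53 |
| 0.028 | 83 | 205 | 41 |
| 0.05 | 82 | 156 | 30 |
| 0.08 | 71 | 108 | 24 |
| 0.12 | 49 | 62 | 13 |
| 0.16 | 31 | 36 | 8 |
| 0.20 | 19 | 25 | 5 |
| 0.24 | 14 | 26 | 3 |
| 0.28 | 14 | 35 | 5 |
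| 0.35 | 22 | 59 | 4 |
| 0.50 | 37 | 90 | – |

On each interval both endpoint values exceed the permitted error.

For $s\le0.001$, Lemma 18 gives $S\ge0.8408$. Also $x^{1/4}\le0.178$ and $x^{3/8}\le0.076$. Substituting these bounds gives $M>0.001$ and $M_0>0.004$. ∎

## Appendix B. From Polarization to Block Error Probability

The lower bounds of [GHU12, HAU14] use the sum of Bhattacharyya parameters as a proxy for the error probability. Here we treat the error probability itself. The proof shows that a log-likelihood sum over the information set is concentrated. Coşkun and Pfister [CP22] proved a related concentration bound for channels whose transition probabilities are bounded below, and for the BEC.

**Proposition 20.** *For every $P_e\in(0,1)$ there is a constant $C$ such that every BMS channel satisfies*
$$\mathrm{gap}_N(W,P_e)\ge\mathbb E\,x(W_n)-C/\sqrt N .$$

*Proof.* Let $U\in\{0,1\}^N$ be uniform, let $X$ be its polar transform, and let $Y$ be the channel output. Write $U^i=(U_1,\dots,U_i)$ and $H_i=H(U_i\mid Y,U^{i-1})$.

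Let $\mathcal A$ be an information set with error probability at most $P_e$. By channel symmetry, we may take the frozen bits to be uniform and known to the decoder [Ari09]. Decoding succeeds exactly on the event $\mathcal S$ that $\hat u_i(Y,U^{i-1})=U_i$ for all $i\in\mathcal A$, where the $\hat u_i$ are the decision rules. Put
$$T=-\sum_{i\in\mathcal A}\ln P(U_i\mid Y,U^{i-1}),\qquad \mathbb ET=\ln2\sum_{i\in\mathcal A}H_i .$$

*Success forces $T$ to be small.* We have
$$\mathbb E[\mathbf 1_{\mathcal S}\,e^T\mid Y]\le\sum_u\ \prod_{i\notin\mathcal A}P(u_i\mid Y,u^{i-1})\prod_{i\in\mathcal A}\mathbf 1\{u_i=\hat u_i(Y,u^{i-1})\}=1,$$
by summing over $u_N,\dots,u_1$ in turn. The inequalities of Markov and Chebyshev give
$$1-P_e\le\mathbb P(\mathcal S)\le e^{-\mathbb ET/2}+\frac{4\operatorname{Var}T}{(\mathbb ET)^2}. \tag{16}$$

*The variance of $T$ is at most $100N$.* The pairs $(X_j,Y_j)$ are independent. Fix $k$, let $Y'$ be $Y$ without its $k$th entry, and define $T_k$ like $T$ with $Y'$ in place of $Y$.

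Up to a factor that depends only on $Y'$, the number $P(U^i\mid Y')$ equals $\sum_c\prod_{j\ne k}W(Y_j\mid X_j+c_j)$. Here $c$ runs over the transforms of the vectors whose first $i$ entries vanish. So $T_k$ does not depend on $(X_k,Y_k)$. The Efron–Stein inequality [BLM13, Theorem 3.1] gives
$$\operatorname{Var}T\le\sum_k\mathbb E(T-T_k)^2 .$$

Define
$$\Lambda_i=\ln\frac{2P(U^i\mid Y')}{P(U^i\mid Y)},\qquad\text{so that}\qquad T-T_k=\sum_{i\in\mathcal A}(\Lambda_i-\Lambda_{i-1}).$$
Since $P(u\mid Y)=2P(x_k\mid Y_k)P(u\mid Y')$, we have $\Lambda_i\ge0$. With respect to $\mathcal F_i=\sigma(Y,U^i)$, the likelihood ratio $e^{\Lambda_i}$ is a supermartingale starting at $2$. Hence $\Lambda_i$ is also a supermartingale. Its maximum $\Lambda^*$ satisfies $\mathbb P\{\Lambda^*\ge\ln2+\tau\}\le e^{-\tau}$, so $\|\Lambda^*\|_2\le2$.

Write the Doob decomposition as $\Lambda_i=\Lambda_0+L_i-A_i$, where $L$ is a martingale, $A$ is predictable and increasing, and $L_0=A_0=0$. Since $\mathbb E[A_N-A_{i-1}\mid\mathcal F_{i-1}]\le\Lambda_{i-1}$,
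$$\mathbb EA_N^2\le2\sum_i\mathbb E\bigl[(A_i-A_{i-1})(A_N-A_{i-1})\bigr]\le2\,\mathbb E[A_N\Lambda^*].$$
Thus $\|A_N\|_2\le4$ and $\|L_N\|_2\le6$. The increments of $L$ are orthogonal and those of $A$ are nonnegative, so $\|T-T_k\|_2\le10$. This proves the variance bound.

*Conclusion.* By (16), $\sum_{i\in\mathcal A}H_i=O(\sqrt N)$, with a constant that depends only on $P_e$. By the chain rule,
$$NI(W)-|\mathcal A|=\sum_{i\notin\mathcal A}(1-H_i)-\sum_{i\in\mathcal A}H_i\ge\sum_{i=1}^NH_i(1-H_i)-2\sum_{i\in\mathcal A}H_i .$$
The first sum on the right is $N\,\mathbb E\,x(W_n)$. Divide by $N$. ∎
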